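\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Asymptotically harmonic manifolds]{Analyticity and flatness of asymptotically harmonic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every asymptotically harmonic manifold is real analytic, with no assumption on its curvature, dimension or isometry group. It follows that the second fundamental form of the horospheres through a point is a semialgebraic function of the direction. We also prove that a manifold with minimal horospheres is flat if and only if its Busemann functions span a finite-dimensional space. In particular, every asymptotically harmonic manifold of Euclidean volume growth is flat.
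\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is harmonic if its small geodesic spheres have constant mean curvature. Such a manifold is Einstein, and so it is real analytic by the theorem of DeTurck and Kazdan \cite{DK}. Ledrappier \cite{Le} introduced a weaker condition, in which only the spheres of infinite radius are considered. A complete simply connected manifold without conjugate points is \textit{asymptotically harmonic} if all its horospheres have the same constant mean curvature $h$. Its Busemann functions then solve the system
\begin{equation}
|\nabla u|=1,\qquad \Delta u=h. \tag{H}\label{H}
\end{equation}

It is not known whether every asymptotically harmonic manifold is harmonic, or even Einstein; see \cite{Kn} for a survey. By the work of Foulon and Labourie \cite{FL}, Benoist, Foulon and Labourie \cite{BFL}, and Besson, Courtois and Gallot \cite{BCG}, such a manifold is symmetric if it has negative curvature and a compact quotient. The curvature assumption was weakened by Zimmer \cite{Zi} and by Knieper and Peyerimhoff \cite{KP}. Heber \cite{He} classified the homogeneous Einstein examples, and dimension three was treated in \cite{HKS,SS,KNP}. In the absence of the Einstein equation the theorem of DeTurck and Kazdan does not apply. To our knowledge, the question whether an arbitrary asymptotically harmonic metric is real analytic has remained open.

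A second question concerns the case $h=0$. Ranjan and Shah \cite{RS1} proved that harmonic manifolds with minimal horospheres are flat. Their proof depends on the radial structure of a harmonic manifold, in particular on Nikolayevsky's theorem \cite{Ni} that the volume density is an exponential polynomial. For asymptotically harmonic manifolds, flatness in dimension three is due to Kim, Nagy and Park \cite{KNP}. Flatness in all dimensions was claimed in the earlier preprint \cite{Sh}. We know of no confirmation of that claim and make no use of it.

In this paper we settle the first question and give a partial answer to the second. Our starting point is that the first equation in (\ref{H}) is linear in the inverse of the metric. Thus $n(n+1)/2$ Busemann functions in general position determine the metric rationally, and the second equation becomes an analytic elliptic system for these functions alone. This is carried out in Section 3, where Theorem \ref{analytic} shows that every asymptotically harmonic manifold is real analytic.

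Section 4 concerns the dependence of horospheres on their direction. Although a horosphere is defined by a limit at infinity, its second fundamental form at a point is the unique solution of finitely many polynomial equations built from $h$ and the jet of the curvature at that point (Theorem \ref{algebraic}).

In Section 5 we prove that a manifold with minimal horospheres is flat as soon as its Busemann functions span a space of finite dimension (Theorem \ref{flat}). No bound on this dimension is needed. Section 6 applies the criterion to manifolds of Euclidean volume growth, to manifolds with the doubling property and a Poincar\'e inequality, and to manifolds with bounded stable Jacobi fields. These results hold in all dimensions and need no compact quotient. We do not prove flatness for $h=0$ without an additional hypothesis, and we do not decide whether asymptotically harmonic manifolds are harmonic.

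\section{Preliminaries}

Throughout, $(M,g)$ is a smooth, complete, simply connected Riemannian manifold of dimension $n\geq 2$ without conjugate points. Thus every exponential map is a diffeomorphism and every geodesic is minimizing. For a unit vector $v\in S_xM$, let $\gamma_v$ be the geodesic with $\gamma_v'(0)=v$, and put
\[
b_{v,t}=d(\,\cdot\,,\gamma_v(t))-t,\qquad m_t(v)=\Delta b_{v,t}(x)\qquad (t>0).
\]
The functions $b_{v,t}$ vanish at $x$ and decrease locally uniformly to the \textit{Busemann function} $b_v$ as $t\to\infty$. If $s<t$, then $b_{v,s}-b_{v,t}$ has a minimum at $x$, and so $m_s(v)\geq m_t(v)$.

We say that $M$ is \textit{asymptotically harmonic} if there is a constant $h$ such that $m_t(v)\to h$ for every unit vector $v$ (see \cite{KP}). If $h=0$, we say that $M$ has \textit{minimal horospheres}. The next lemma is well known (compare \cite{RS2,Zi}), and we include its short proof.

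\begin{lemma}\label{busemann}
Let $M$ be asymptotically harmonic and let $x\in M$.
\begin{enumerate}
\item[(i)] For $v\in S_xM$, the function $b_v$ is a smooth solution of (\ref{H}) with $\nabla b_v(x)=-v$. Moreover, $h\geq 0$.
\item[(ii)] If $u$ is a smooth solution of (\ref{H}) on $M$ and $\nabla u(x)=-v$, then $u=b_v+u(x)$.
\item[(iii)] The map $v\mapsto b_v$ is continuous from $S_xM$ to $C^\infty(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Dini's theorem, $m_t\to h$ uniformly on compact subsets of $SM$. We have $\Delta b_{v,t}(y)=m_\tau(w)$, where $\tau=d(y,\gamma_v(t))$ and $w\in S_yM$ points towards $\gamma_v(t)$. Hence $\Delta b_{v,t}\to h$ locally uniformly. By interior elliptic estimates, $b_{v,t}\to b_v$ locally in $C^1$, and $b_v$ is a smooth solution of (\ref{H}) with $\nabla b_v(x)=-v$. The function $b_v+b_{-v}$ is nonnegative and vanishes at $x$, so $2h\geq 0$.

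(ii) The integral curves of $-\nabla u$ are geodesics, so $u(\gamma_v(t))=u(x)-t$. Since $u$ is $1$-Lipschitz, $u-u(x)\leq b_{v,t}$ for all $t$. Thus $b_v-u+u(x)$ is a nonnegative harmonic function that vanishes at $x$. It is zero by the maximum principle.

(iii) Let $v_k\to v$. By elliptic estimates, every subsequence of $\{b_{v_k}\}$ has a further subsequence converging in $C^\infty(M)$. By (ii), the limit is $b_v$.
\end{proof}

We shall use three classical results. The first is the analyticity theorem for elliptic systems \cite{Mo}, in the following special case.

\begin{theorem}\label{morrey}
Let $u=(u_1,\ldots,u_N)$ be a smooth solution, on an open subset of $\mathbb{R}^n$, of
\[
\sum_{i,j}A^{ij}(x,Du)\,\partial_i\partial_ju_a=f_a(x,Du),\qquad a=1,\ldots,N.
\]
If $A^{ij}$ and $f_a$ are real analytic and the matrix $(A^{ij}(x,Du(x)))$ is positive definite for every $x$, then $u$ is real analytic.
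\end{theorem}

The second collects some basic facts of real algebraic geometry (see \cite[Chapters 2, 8 and 9]{BCR}).

\begin{theorem}\label{semialg}
A continuous semialgebraic map $S^{n-1}\to\mathbb{R}^N$ is H\"older continuous, and it is real analytic outside a closed semialgebraic set of dimension at most $n-2$. The image of such a set under any semialgebraic map has zero $(n-1)$-dimensional Hausdorff measure.
\end{theorem}

The third is the monotonicity formula (see \cite[\S 17]{Si}). We write $\omega_n$ for the volume of the unit ball of $\mathbb{R}^n$.

\begin{theorem}\label{monotonicity}
Let $F:M\to\mathbb{R}^N$ be a proper minimal isometric embedding whose image contains $0$. Let $F^\perp(x)$ be the component of the vector $F(x)$ normal to $dF(T_xM)$. Then, for every $R>0$,
\[
R^{-n}\vol\{|F|\leq R\}=\omega_n+\int_{\{|F|\leq R\}}\frac{|F^\perp|^2}{|F|^{n+2}}.
\]
\end{theorem}

\section{Real analyticity}

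We begin with a local statement, valid in any smooth Riemannian manifold. Put $N=n(n+1)/2$.

\begin{proposition}\label{local}
Let $u_1,\ldots,u_N$ be smooth functions near a point $p$ such that $|\nabla u_a|=1$ and $\Delta u_a=h_a$ for some constants $h_a$. Suppose that, at $p$, the covectors $du_1,\ldots,du_n$ are linearly independent and the tensors $du_a\otimes du_a$ form a basis of $S^2T_p^*M$. Then $g$ is real analytic near $p$ in the coordinates $x^i=u_i$, $i=1,\ldots,n$.
\end{proposition}

\begin{proof}
In these coordinates we have
\[
\sum_{i,j}g^{ij}\,\partial_iu_a\,\partial_ju_a=1,\qquad a=1,\ldots,N.
\]
This is a system of $N$ linear equations for the $N$ entries $g^{ij}$, $i\leq j$. By assumption its matrix is invertible at $p$, and hence near $p$. Cramer's rule gives
\begin{equation}\label{cramer}
g^{ij}=A^{ij}(Du),\qquad u=(u_1,\ldots,u_N),
\end{equation}
where the $A^{ij}$ are rational functions that are regular near $Du(p)$.

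In any coordinates, $\Delta f=\sum g^{ij}\partial_i\partial_jf+\sum(\Delta x^k)\,\partial_kf$. Here $\Delta x^k=h_k$, and therefore
\[
\sum_{i,j}A^{ij}(Du)\,\partial_i\partial_ju_a=h_a-\sum_{k=1}^nh_k\,\partial_ku_a,\qquad a=1,\ldots,N.
\]
By Theorem \ref{morrey}, $u$ is real analytic. By (\ref{cramer}), so is $g$.
\end{proof}

This yields our first main result.

\begin{theorem}\label{analytic}
Every asymptotically harmonic manifold has a real analytic structure, compatible with its smooth structure, in which the metric and all Busemann functions are real analytic.
\end{theorem}

\begin{proof}
Fix $p\in M$ and an orthonormal basis $e_1,\ldots,e_n$ of $T_pM$. Let $v_1,\ldots,v_N$ be the vectors $e_1,\ldots,e_n$ followed by the vectors $(e_i+e_j)/\sqrt2$, $i<j$. The tensors $v_a\otimes v_a$ form a basis of $S^2T_pM$. By Lemma \ref{busemann}, Proposition \ref{local} applies to $u_a=b_{v_a}$. Hence $(b_{e_1},\ldots,b_{e_n})$ is a chart near $p$ in which $g$ is real analytic.

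In such a chart, $\Delta f=h$ is a linear elliptic equation with analytic coefficients. Thus every Busemann function is analytic in it, by Theorem \ref{morrey}. The coordinates of all our charts are Busemann functions, so the transition maps are analytic.
\end{proof}

The constants $h_a$ in Proposition \ref{local} need not be equal. The same proof therefore applies whenever each Busemann function of $M$ is smooth and has constant Laplacian, even if the constant depends on the function.

\begin{corollary}
If two asymptotically harmonic manifolds have isometric nonempty open subsets, then they are isometric. If an asymptotically harmonic manifold is Einstein, or locally symmetric, on a nonempty open set, then it is so everywhere.
\end{corollary}

\begin{proof}
An isometry between connected open subsets of two complete, simply connected, real analytic Riemannian manifolds extends to a global isometry \cite[Chapter VI, \S 6]{KN}. The second assertion follows from the identity theorem, applied to the traceless Ricci tensor and to the covariant derivative of the curvature tensor.
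\end{proof}

For harmonic manifolds, the analyticity of Busemann functions was proved by Ranjan and Shah \cite{RS2}.

\section{The second fundamental form of horospheres}

In this section $M$ is asymptotically harmonic and $x\in M$ is fixed. For $v\in S_xM$, let $U(v)$ be the Hessian of $b_v$ at $x$, regarded as a symmetric endomorphism of $T_xM$. Then $U(v)v=0$, and the restriction of $U(v)$ to $v^\perp$ is the second fundamental form of the horosphere $\{b_v=0\}$.

We identify the tangent spaces along $\gamma_v$ by parallel transport and write $R_v(t)$ for the Jacobi operator $w\mapsto R(w,\gamma_v'(t))\gamma_v'(t)$. Given a symmetric endomorphism $A$ of $T_xM$ with $Av=0$, let $Y_{v,A}$ be the solution of
\[
Y''+R_vY=0,\qquad Y(0)=I,\qquad Y'(0)=-A.
\]
It fixes $v$ and preserves $v^\perp$.

\begin{lemma}\label{unique}
The identity $\det Y_{v,A}(t)=e^{-ht}$ holds for all $t\geq0$ if and only if $A=U(v)$.
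\end{lemma}

\begin{proof}
The tensor $Y_v=Y_{v,U(v)}$ is the differential at $x$ of the flow of $-\nabla b_v$. This vector field has divergence $-h$, so $\det Y_v(t)=e^{-ht}$.

For the converse, restrict all operators to $v^\perp$ and put
\begin{equation}\label{Q}
Q(t)=\int_0^t\big(Y_v(s)^*Y_v(s)\big)^{-1}ds .
\end{equation}
This operator is positive definite for $t>0$. Since $Y_v^*Y_v'$ is symmetric, $Y_vQ$ solves the Jacobi equation, with initial value $0$ and initial derivative $I$. The Jacobi tensor that equals $I$ at $0$ and vanishes at $t$ is therefore $s\mapsto Y_v(s)(I-Q(s)Q(t)^{-1})$. Its derivative at $0$ is the negative of the Hessian of $b_{v,t}$ at $x$, so this Hessian is $U(v)+Q(t)^{-1}$. Taking traces gives $\tr Q(t)^{-1}=m_t(v)-h$. Hence $Q(t)^{-1}\to0$ as $t\to\infty$.

Suppose that $\det Y_{v,A}(t)=e^{-ht}$ for $t\geq 0$, and put $B=U(v)-A$. Then $Y_{v,A}=Y_v(I+QB)$, and so
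\begin{equation}\label{detone}
\det(I+Q(t)B)=1\qquad\text{for all }t\geq 0.
\end{equation}
The symmetric operator $Q(t)^{-1}+B$ is positive definite for small $t>0$, and by (\ref{detone}) it is never singular. Thus it is positive definite for all $t>0$. Letting $t\to\infty$ gives $B\geq0$. The eigenvalues of $Q(1)^{1/2}BQ(1)^{1/2}$ are then nonnegative, and (\ref{detone}) forces them all to vanish. Therefore $B=0$.
\end{proof}

The condition in Lemma \ref{unique} involves a whole geodesic ray. Theorem \ref{analytic} allows us to test it at the initial point.

\begin{theorem}\label{algebraic}
The graph $\{(v,U(v)):v\in S_xM\}$ is a real algebraic set. It is defined by finitely many polynomial equations whose coefficients depend only on $h$, the curvature tensor at $x$ and finitely many of its covariant derivatives at $x$. In particular, $v\mapsto U(v)$ is semialgebraic and H\"older continuous on $S_xM$, and it is real analytic outside a closed semialgebraic set of dimension at most $n-2$.
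\end{theorem}

\begin{proof}
The $k$-th derivative of $R_v(t)$ at $t=0$ is the operator $w\mapsto(\nabla^k_{v,\ldots,v}R)(w,v)v$, which is polynomial in $v$. By the Jacobi equation, every Taylor coefficient of $Y_{v,A}$ at $0$ is polynomial in $(v,A)$. The same is then true of
\[
p_k(v,A)=\frac{d^k}{dt^k}\Big|_{t=0}\big(\det Y_{v,A}(t)-e^{-ht}\big).
\]
By Theorem \ref{analytic}, $\det Y_{v,A}$ is real analytic on $\mathbb{R}$. Hence Lemma \ref{unique} shows that the graph of $U$ consists of the pairs $(v,A)$, with $A$ symmetric, such that
\[
|v|^2=1,\qquad Av=0,\qquad p_k(v,A)=0\quad(k=1,2,\ldots).
\]
By Hilbert's basis theorem, finitely many of these equations suffice. The map $U$ is continuous by Lemma \ref{busemann}, so the last assertion follows from Theorem \ref{semialg}.
\end{proof}

Without asymptotic harmonicity, the limiting second fundamental form of large spheres can be discontinuous on the unit tangent bundle, even for a compact surface without conjugate points. This was shown by Ballmann, Brin and Burns \cite{BBB}.

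\section{The case of minimal horospheres}

In this section $h=0$. Fix $o\in M$, write $r=d(o,\cdot)$, and put
\[
V=\{\xi\in C^\infty(M):\xi(o)=0,\ |\nabla\xi|=1,\ \Delta\xi=0\},\qquad E=\operatorname{span}V.
\]
By Lemma \ref{busemann}, $V$ consists of the Busemann functions normalized at $o$, and for every $x\in M$ the map
\[
\pi_x:V\to S_xM,\qquad \pi_x(\xi)=\nabla\xi(x),
\]
is a bijection. For $\xi\in V$, the integral curve $c_\xi$ of $\nabla\xi$ starting at $o$ is a geodesic, and $\xi(c_\xi(t))=t$. Each $x\neq o$ equals $c_{\xi_x}(r(x))$ for exactly one $\xi_x\in V$. Since the elements of $V$ are $1$-Lipschitz,
\begin{equation}\label{max}
r(x)=\xi_x(x)=\max_{\xi\in V}\xi(x)=\max_{\xi\in V}|\xi(x)|.
\end{equation}

In the three lemmas below we assume that $\dim E<\infty$, and we fix a norm $\|\cdot\|$ on $E$. The letter $C$ denotes constants that depend only on $M$, $o$ and this norm. As $E$ has a basis contained in $V$,
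\begin{equation}\label{lip}
|\nabla u(x)|\leq C\|u\|\qquad(u\in E,\ x\in M).
\end{equation}

The set $V$ is the intersection of the quadrics $\{u\in E:|\nabla u(x)|^2=1\}$, $x\in M$, and so it is real algebraic. It is compact by Lemma \ref{busemann}(iii). Each $\pi_x$ is the restriction of a linear map, and is thus a semialgebraic homeomorphism. We apply Theorem \ref{semialg} to $\pi_o^{-1}$. It gives a compact set $\Sigma\subset V$ such that $V_0=V\setminus\Sigma$ is a smooth submanifold of $E$, mapped by $\pi_o$ diffeomorphically onto an open subset of $S_oM$. Moreover, $\Sigma$ and all the sets $\pi_x(\Sigma)$ have zero $(n-1)$-dimensional measure.

Let $s=(s_1,\ldots,s_{n-1})\mapsto\xi(s)$ be a local parametrization of $V_0$. Its derivatives $\xi_i=\partial\xi/\partial s_i$ and $\xi_{ij}=\partial^2\xi/\partial s_i\partial s_j$ belong to $E$. Put
\[
G_{ij}(x,s)=\langle\nabla\xi_i(x),\nabla\xi_j(x)\rangle .
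\]
Differentiating $|\nabla\xi|^2=1$ with respect to $s$, we obtain
\begin{equation}\label{diff}
\langle\nabla\xi,\nabla\xi_i\rangle=0,\qquad\langle\nabla\xi,\nabla\xi_{ij}\rangle=-G_{ij}.
\end{equation}

The key step is the following.

\begin{lemma}\label{jacobian}
The determinant $\det G(x,s)$ is positive and does not depend on $x$.
\end{lemma}

\begin{proof}
Orient $M$ and define $J(x,s)$ by
\[
d\xi\wedge d\xi_1\wedge\cdots\wedge d\xi_{n-1}=J(\cdot,s)\,d\!\vol .
\]
By (\ref{diff}), $J^2=\det G$. The flow of $\nabla\xi$ preserves volume, because $\xi$ is harmonic. It also preserves $d\xi$ and, by (\ref{diff}), each function $\xi_i$. Hence it preserves $J(\cdot,s)$, that is, $\langle\nabla\xi,\nabla J\rangle=0$ for all $(x,s)$. Differentiating with respect to $s_i$ gives
\begin{equation}\label{transport}
\Big\langle\nabla\xi,\nabla\frac{\partial J}{\partial s_i}\Big\rangle=-\langle\nabla\xi_i,\nabla J\rangle .
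\end{equation}

Fix $s$ and a point $x$ with $J(x,s)\neq0$, and let $c$ be the integral curve of $\nabla\xi$ through $x$. Along $c$, the forms $d\xi,d\xi_1,\ldots,d\xi_{n-1}$ are a coframe, and $dJ=\sum a_i\,d\xi_i$. The coefficients $a_i$ are constant along $c$, since the flow preserves $J$ and the $\xi_i$. By (\ref{transport}),
\[
\frac{d}{dt}\sum_i a_i\frac{\partial J}{\partial s_i}(c(t),s)=-\sum_{i,j}G_{ij}(c(t),s)\,a_ia_j .
\]
The matrices $G(c(t),s)$ are bounded by (\ref{lip}) and have a constant positive determinant. So they are uniformly positive definite. On the other hand, $\partial J/\partial s_i$ is a sum of determinants of gradients of elements of $E$, and is therefore bounded on $M$. A bounded function of $t\in\mathbb{R}$ cannot have its derivative bounded above by a negative number. Hence all $a_i$ vanish.

We have shown that $\nabla J=0$ wherever $J\neq0$. Thus $J^2$ is constant on $M$. It is positive at $o$, because $\pi_o$ is a local diffeomorphism on $V_0$.
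\end{proof}

The Jacobian of $s\mapsto\pi_x(\xi(s))$ is $\sqrt{\det G(x,s)}$, and $\pi_x(\Sigma)$ is a null set. By Lemma \ref{jacobian}, there is therefore a probability measure $\nu$ on $V$ that every $\pi_x$ carries to the normalized round measure of $S_xM$. It has full support, so
\[
(\alpha,\beta)=n\int_V\alpha(\xi)\beta(\xi)\,d\nu(\xi)
\]
is an inner product on the dual space $E^*$. Define
\[
F:M\to E^*,\qquad F(x)(u)=u(x),\qquad \rho=|F| .
\]
Minimal immersions of this kind are familiar for harmonic manifolds (see \cite{Sz}). Maps given by Busemann functions were used in other rigidity problems in \cite{BCG} and by Burago and Ivanov \cite{BI}.

\begin{lemma}\label{embedding}
The map $F$ is a proper minimal isometric embedding. Moreover, $\rho\leq r\leq C\rho$, and $\vol\{\rho\leq R\}\leq CR^n$ for all $R>0$.
\end{lemma}

\begin{proof}
For $w\in T_xM$ we have $|dF(w)|^2=n\int_V\langle\nabla\xi(x),w\rangle^2d\nu(\xi)=|w|^2$. So $F$ is an isometric immersion with $F(o)=0$, and $\rho\leq r$. Its components are harmonic, so it is minimal. It is injective, since any two points lie on an integral curve of $\nabla\xi$ for some $\xi\in V$. By (\ref{max}) and the equivalence of norms on $E^*$, we have $r\leq C\rho$. In particular, $F$ is proper.

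Fix a parameter $s$ and consider $\Psi=(\xi,\xi_1,\ldots,\xi_{n-1}):M\to\mathbb{R}^n$. Its differential is bounded, and its Jacobian is a nonzero constant by Lemma \ref{jacobian}. Hence $(d\Psi)^{-1}$ is bounded too. The pullback of the Euclidean metric is then complete, so $\Psi$ is a covering map, and thus a bi-Lipschitz diffeomorphism. The volume estimate follows.
\end{proof}

Write $F=F^\top+F^\perp$ for the decomposition into tangential and normal parts, and identify $F^\top$ with a vector field on $M$. Then
\begin{equation}\label{split}
\nabla(\rho^2/2)=F^\top,\qquad u=\langle\nabla u,F^\top\rangle+F^\perp(u)\quad(u\in E).
\end{equation}
By Theorem \ref{monotonicity} and Lemma \ref{embedding},
\begin{equation}\label{density}
\lim_{R\to\infty}R^{-n}\vol\{\rho\leq R\}=\omega_n+\int_M\frac{|F^\perp|^2}{\rho^{n+2}}<\infty .
\end{equation}
For $0<\varepsilon<1$, let $D_\varepsilon=\{|F^\perp|>\varepsilon\rho\}$. By (\ref{density}), the function $\rho^{-n}$ is integrable on $D_\varepsilon$. Consequently,
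\begin{equation}\label{bad}
\vol(D_\varepsilon\cap\{\rho\leq R\})=o(R^n)\qquad\text{as }R\to\infty .
\end{equation}

We shall prove that the limit in (\ref{density}) equals $\omega_n$. The next lemma prevents volume from concentrating in the directions of $\Sigma$.

\begin{lemma}\label{cap}
For all $\xi\in V$ and $0<\delta<1$,
\[
\limsup_{R\to\infty}R^{-n}\vol\{\rho\leq R,\ \xi\geq(1-\delta^2)\rho\}\leq C\delta^{n-1}.
\]
\end{lemma}

\begin{proof}
For $\lambda\geq0$ and $R\geq1$, put
\[
\varphi=\exp\Big(\frac{\lambda\xi}{R}-\frac{\rho^2}{2R^2}\Big),\qquad Z_R(\lambda)=R^{-n}\int_M\varphi .
\]
Since $|\xi|\leq C\rho$, Lemma \ref{embedding} shows that all the integrals below converge and that $Z_R(0)\leq C$. By (\ref{split}),
\[
\operatorname{div}(\varphi\nabla\xi)=\frac{\varphi}{R}\Big(\lambda-\frac{\xi}{R}+\frac{F^\perp(\xi)}{R}\Big).
\]
The integral of the left side vanishes, because $\varphi$ has Gaussian decay. Hence
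\[
Z_R'(\lambda)=\lambda Z_R(\lambda)+R^{-n}\int_M\varphi\,\frac{F^\perp(\xi)}{R}.
\]

The last term tends to $0$ as $R\to\infty$, uniformly for $\lambda$ in a bounded interval. Indeed, the contribution of $M\setminus D_\varepsilon$ is $O(\varepsilon)$, and that of $\{\rho>TR\}$ tends to $0$ as $T\to\infty$, both uniformly in $R$. For fixed $\varepsilon$ and $T$, the contribution of $D_\varepsilon\cap\{\rho\leq TR\}$ tends to $0$ by (\ref{bad}). Integrating the differential equation, we get
\begin{equation}\label{gauss}
\limsup_{R\to\infty}Z_R(\lambda)\leq Ce^{\lambda^2/2}.
\end{equation}

Take $\lambda=1/\delta$ and let $W=\{\xi\geq(1-\delta^2)\rho\}$. At a point of $W$ where $\tau=\rho/R$ lies in $[\lambda,\lambda+1]$, we have
\[
\log\varphi\geq\lambda\tau-\frac{\tau}{\lambda}-\frac{\tau^2}{2}
=\frac{\lambda^2}{2}-\frac{(\tau-\lambda)^2}{2}-\frac{\tau}{\lambda}\geq\frac{\lambda^2}{2}-\frac52 .
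\]
Writing $t=\lambda R$, we deduce from (\ref{gauss}) that
\[
\vol\big(W\cap\{t\leq\rho\leq(1+\delta)t\}\big)\leq C\delta^nt^n
\]
for all sufficiently large $t$. It remains to sum this estimate over a geometric sequence of shells and to use $\sum_{k\geq1}(1+\delta)^{-kn}\leq1/\delta$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{flat}
An asymptotically harmonic manifold with minimal horospheres is flat if and only if its Busemann functions span a finite-dimensional vector space.
\end{theorem}

\begin{proof}
The Busemann functions of $\mathbb{R}^n$ are affine. Conversely, suppose that $\dim E<\infty$.

Let $x\notin D_\varepsilon$, $x\neq o$. By (\ref{split}),
\[
\xi(x)=\langle\nabla\xi(x),F^\top(x)\rangle+O(\varepsilon\rho)
\]
uniformly in $\xi\in V$. We maximize over $\xi$, using (\ref{max}) and the surjectivity of $\pi_x$. At the point $x$ this gives
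\begin{equation}\label{rrho}
r=|F^\top|+O(\varepsilon\rho)=\rho+O(\varepsilon\rho).
\end{equation}
Taking $\xi=\xi_x$ gives $\langle\nabla\xi_x,F^\top\rangle=r+O(\varepsilon\rho)$. It follows that $|F^\top-r\nabla\xi_x|^2=O(\varepsilon\rho^2)$ at $x$. Using (\ref{split}) again, together with (\ref{lip}), we obtain
\begin{equation}\label{euler}
\big|u(x)-r(x)\langle\nabla u(x),\nabla\xi_x(x)\rangle\big|\leq C\sqrt{\varepsilon}\,r(x)\|u\|\qquad(u\in E).
\end{equation}

Fix $\kappa>0$. Cover $\Sigma$ by finitely many open balls of $E$, with centers $\eta_k\in V$ and small radii $\delta_k$ such that $\sum\delta_k^{n-1}<\kappa$. Let $K\subset V_0$ be the compact set that remains when these balls are removed from $V$. Take $\varepsilon$ so small that $\sqrt\varepsilon\leq\delta_k^2$ for all $k$. We estimate the volume of $\{\rho\leq R\}\setminus D_\varepsilon$ in two parts.

Consider first the points $x$ with $\xi_x\notin K$, say $\|\xi_x-\eta_k\|<\delta_k$. By (\ref{lip}),
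\[
\langle\nabla\eta_k,\nabla\xi_x\rangle=1-\tfrac12|\nabla(\eta_k-\xi_x)|^2\geq1-C\delta_k^2 .
\]
Hence (\ref{euler}) and (\ref{rrho}) give $\eta_k(x)\geq(1-C\delta_k^2)\rho(x)$. By Lemma \ref{cap}, these points have total volume at most $(C\kappa+o(1))R^n$.

For the points with $\xi_x\in K$ we use polar coordinates about $o$. Write the volume element as $\theta\,dt\,d\sigma$, where $d\sigma$ is the round measure of $S_oM$. In a local parametrization of $V_0$, put $c(t,s)=c_{\xi(s)}(t)$. By (\ref{max}), the function $s'\mapsto\xi(s')(c(t,s))$ is maximal at $s'=s$. Thus $\xi_i(s)(c(t,s))=0$, and differentiation with respect to $s_j$ gives
\[
\Big\langle\nabla\xi_i,\frac{\partial c}{\partial s_j}\Big\rangle=-\xi_{ij}(c(t,s)).
\]
The vectors $\nabla\xi_i$ and $\partial c/\partial s_j$ are all orthogonal to $\partial c/\partial t=\nabla\xi$, by (\ref{diff}) and the Gauss lemma. Taking determinants at $x=c(t,s)$, we find
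\[
\sqrt{\det G(x,s)}\,\Big|\frac{\partial c}{\partial s_1}\wedge\cdots\wedge\frac{\partial c}{\partial s_{n-1}}\Big|=\big|\det(\xi_{ij}(x))\big| .
\]
Since $d\sigma=\sqrt{\det G(o,s)}\,ds$, Lemma \ref{jacobian} yields
\[
\theta(x)=\frac{|\det(\xi_{ij}(x))|}{\det G(x,s)}.
\]
If $x\notin D_\varepsilon$, then (\ref{euler}) with $u=\xi_{ij}$ and (\ref{diff}) show that
\[
\big|\xi_{ij}(x)+r(x)G_{ij}(x,s)\big|\leq C\sqrt\varepsilon\,r(x)\|\xi_{ij}\| .
\]
Cover $K$ by finitely many compact pieces of charts of $V_0$. On these pieces, $\|\xi_{ij}\|$ and $G$ are bounded and $\det G$ is bounded away from zero, uniformly in $x$. Therefore
\[
\theta(x)\leq(1+C_K\sqrt\varepsilon)\,r(x)^{n-1}\qquad(x\notin D_\varepsilon,\ \xi_x\in K),
\]
where $C_K$ does not depend on $\varepsilon$. By (\ref{rrho}), the points of this kind in $\{\rho\leq R\}$ have total volume at most $(1+C_K\sqrt\varepsilon)(1+C\varepsilon)^n\omega_nR^n$.

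Adding the two estimates and (\ref{bad}), we arrive at
\[
\lim_{R\to\infty}R^{-n}\vol\{\rho\leq R\}\leq(1+C_K\sqrt\varepsilon)(1+C\varepsilon)^n\omega_n+C\kappa .
\]
Let $\varepsilon\to0$ and then $\kappa\to0$. By (\ref{density}), $F^\perp$ vanishes identically.

Now every $D_\varepsilon$ is empty, so the left side of (\ref{euler}) is zero. This means that, for $u\in E$ and $\xi\in V$, the function $f(t)=u(c_\xi(t))$ satisfies $f=tf'$ and is therefore linear on $[0,\infty)$. Hence $F(\exp_ow)=dF_o(w)$ for all $w\in T_oM$. Thus $F$ is an isometry of $M$ onto an $n$-dimensional subspace of $E^*$.
\end{proof}

\section{Flatness and volume growth}

We conclude with conditions that imply the hypothesis of Theorem \ref{flat}. Croke's isoperimetric inequality \cite{Cr} states that
\[
\operatorname{area}(\partial\Omega)^n\geq c_n\vol(\Omega)^{n-1}
\]
for a compact manifold $\Omega$ with boundary in which every geodesic reaches the boundary and is minimizing. It applies to every smooth compact domain in $M$, so the Euclidean Sobolev inequality holds on $M$. For $n\geq3$, Moser's iteration (see \cite[Chapter 2]{SC}) then gives
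\begin{equation}\label{meanvalue}
u(x)^2\leq C_nR^{-n}\int_{B(x,R)}u^2
\end{equation}
for all harmonic functions $u$ and all $R>0$. The dimension count in the next proof is due to Li \cite{Li}.

\begin{theorem}\label{growth}
Let $M$ be asymptotically harmonic. If $\vol B(o,R)=O(R^n)$ as $R\to\infty$ for some $o\in M$, then $M$ is isometric to $\mathbb{R}^n$.
\end{theorem}

\begin{proof}
Every geodesic sphere has mean curvature at least $h$. If $h>0$, the volume therefore grows exponentially. So $h=0$. If $n=2$, then $\tr U(v)=0$ and $U(v)v=0$ give $U=0$. The Busemann functions then have parallel gradients, and $M$ is flat.

Let $n\geq3$. By Theorem \ref{flat}, it suffices to bound the dimension $k$ of an arbitrary finite-dimensional subspace $E_0\subset E$. Choose $a$ such that $\vol B(o,R)\leq aR^n$ for $R\geq1$, and consider the quadratic forms
\[
q_j(u)=\int_{B(o,2^j)}u^2,\qquad j=0,1,\ldots,
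\]
on $E_0$. They are positive definite, because the elements of $E$ are analytic. These elements grow at most linearly, so $q_j\leq C(E_0)\,2^{j(n+2)}q_0$. Hence there is $j$ such that the determinant of $q_{j+1}$ relative to $q_j$ is at most $2^{k(n+3)}$.

Let $u_1,\ldots,u_k$ be a $q_{j+1}$-orthonormal basis of $E_0$. The inequality between the arithmetic and geometric means gives
\[
\sum_iq_j(u_i)\geq2^{-(n+3)}k .
\]
For $x\in B(o,2^j)$, the sum $\sum_iu_i(x)^2$ is the maximum of $u(x)^2$ over all $u\in E_0$ with $q_{j+1}(u)=1$. By (\ref{meanvalue}), it is at most $C_n2^{-jn}$. Integrating over $B(o,2^j)$, we get $\sum_iq_j(u_i)\leq C_na$. Thus $k\leq2^{n+3}C_na$.
\end{proof}

Colding and Minicozzi \cite{CM} considered complete manifolds that have the volume doubling property and satisfy a scale-invariant Neumann--Poincar\'e inequality on balls. They proved that on such a manifold the harmonic functions of at most linear growth form a finite-dimensional space. Doubling excludes exponential growth and so forces $h=0$. Theorem \ref{flat} therefore has the following consequence, in which the order of volume growth is not prescribed.

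\begin{corollary}
An asymptotically harmonic manifold that has the volume doubling property and satisfies a scale-invariant Neumann--Poincar\'e inequality is flat.
\end{corollary}

Both assumptions are bi-Lipschitz invariant. They hold for complete manifolds of nonnegative Ricci curvature and for connected Lie groups of polynomial growth (see \cite[Chapter 5]{SC}).

Our last application concerns the stable Jacobi tensors $Y_v$ from the proof of Lemma \ref{unique}.

\begin{corollary}\label{asymptote}
Let $M$ have minimal horospheres. If there is a point $o\in M$ such that
\[
\sup\{\|Y_v(t)\|:v\in S_oM,\ t\geq0\}<\infty,
\]
then $M$ is flat.
\end{corollary}

\begin{proof}
Since $\det Y_v=1$, the inverses $Y_v(t)^{-1}$ are uniformly bounded as well. By (\ref{Q}), $\|Q(t)\|\leq Ct$. The Jacobi tensor on $v^\perp$ with initial value $0$ and initial derivative $I$ is $Y_vQ$. Hence the volume density in polar coordinates about $o$ is $\det Q(t)\leq Ct^{n-1}$, and Theorem \ref{growth} applies.
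\end{proof}

The hypothesis of Corollary \ref{asymptote} is Eschenburg's bounded asymptote condition \cite{Es}, imposed at a single point. By Theorem \ref{flat}, the general flatness problem is equivalent to the question whether minimality of the horospheres alone forces $\dim E<\infty$. We have not been able to answer that question.

\begin{thebibliography}{99}

\bibitem{BBB} W. Ballmann, M. Brin and K. Burns, \textit{On surfaces with no conjugate points}, J. Differential Geom. 25 (1987).

\bibitem{BFL} Y. Benoist, P. Foulon and F. Labourie, \textit{Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. 5 (1992).

\bibitem{BCG} G. Besson, G. Courtois and S. Gallot, \textit{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \textit{Real Algebraic Geometry}, Springer, 1998.

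\bibitem{BI} D. Burago and S. Ivanov, \textit{Boundary rigidity and filling volume minimality of metrics close to a flat one}, Ann. of Math. 171 (2010).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \textit{Harmonic functions on manifolds}, Ann. of Math. 146 (1997).

\bibitem{Cr} C. B. Croke, \textit{Some isoperimetric inequalities and eigenvalue estimates}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\bibitem{DK} D. M. DeTurck and J. L. Kazdan, \textit{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

\bibitem{Es} J.-H. Eschenburg, \textit{Horospheres and the stable part of the geodesic flow}, Math. Z. 153 (1977).

\bibitem{FL} P. Foulon and F. Labourie, \textit{Sur les vari\'et\'es compactes asymptotiquement harmoniques}, Invent. Math. 109 (1992).

\bibitem{He} J. Heber, \textit{On harmonic and asymptotically harmonic homogeneous spaces}, Geom. Funct. Anal. 16 (2006).

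\bibitem{HKS} J. Heber, G. Knieper and H. M. Shah, \textit{Asymptotically harmonic spaces in dimension 3}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem{KNP} J. Kim, P.-A. Nagy and J. H. Park, \textit{Asymptotically harmonic manifolds of dimension 3 with minimal horospheres}, preprint.

\bibitem{Kn} G. Knieper, \textit{A survey on noncompact harmonic and asymptotically harmonic manifolds}, in: Geometry, Topology, and Dynamics in Negative Curvature, Cambridge Univ. Press, 2016.

\bibitem{KP} G. Knieper and N. Peyerimhoff, \textit{Geometric properties of rank one asymptotically harmonic manifolds}, J. Differential Geom. 100 (2015).

\bibitem{KN} S. Kobayashi and K. Nomizu, \textit{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{Le} F. Ledrappier, \textit{Harmonic measures and Bowen--Margulis measures}, Israel J. Math. 71 (1990).

\bibitem{Li} P. Li, \textit{Harmonic sections of polynomial growth}, Math. Res. Lett. 4 (1997).

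\bibitem{Mo} C. B. Morrey, Jr., \textit{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958).

\bibitem{Ni} Y. Nikolayevsky, \textit{Two theorems on harmonic manifolds}, Comment. Math. Helv. 80 (2005).

\bibitem{RS1} A. Ranjan and H. Shah, \textit{Harmonic manifolds with minimal horospheres}, J. Geom. Anal. 12 (2002).

\bibitem{RS2} A. Ranjan and H. Shah, \textit{Busemann functions in a harmonic manifold}, Geom. Dedicata 101 (2003).

\bibitem{SC} L. Saloff-Coste, \textit{Aspects of Sobolev-Type Inequalities}, Cambridge Univ. Press, 2002.

\bibitem{SS} V. Schroeder and H. Shah, \textit{On 3-dimensional asymptotically harmonic manifolds}, Arch. Math. 90 (2008).

\bibitem{Sh} H. Shah, \textit{Geometry of asymptotically harmonic manifolds with minimal horospheres}, preprint, 2017.

\bibitem{Si} L. Simon, \textit{Lectures on Geometric Measure Theory}, Australian National University, 1983.

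\bibitem{Sz} Z. I. Szab\'o, \textit{The Lichnerowicz conjecture on harmonic manifolds}, J. Differential Geom. 31 (1990).

\bibitem{Zi} A. M. Zimmer, \textit{Compact asymptotically harmonic manifolds}, J. Mod. Dyn. 6 (2012).

\end{thebibliography}

\end{document}
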